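\documentclass[11pt,a4paper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\cut}[2]{\langle #1\rangle_{#2}}
\newcommand{\dd}{\mathinner{.\,.}}

\title{Simpler Parameterized Matching in the Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In streaming parameterized matching we must decide, after each text symbol, whether the latest $m$ symbols are a one-to-one relabelling of a given pattern. Jalsenius, Porat and Sach solved this problem over an alphabet $\Sigma$, with high probability, in constant worst-case time per symbol and $O(|\Sigma|\log m)$ words of space. We give a short, self-contained proof of their theorem, which also lowers the space to $O(|\Sigma|+\log m)$ words. The idea is to cut the pattern wherever a new symbol appears and wherever the parameterized period reaches a new power of two. Each piece can then be handled by a counter and two queues of constant length.
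\end{abstract}

\section{Introduction}

A pattern of length $m$ is given in advance and a text is revealed one symbol at a time. After each symbol we have to say whether the pattern can be turned into the latest $m$ symbols by renaming its letters, with different letters receiving different names. This is \emph{parameterized matching} in a stream. For instance, \texttt{abaac} matches \texttt{dcdda}, but it does not match \texttt{dcddc}, where \texttt{b} and \texttt{c} would receive the same name. We want to answer in constant time while storing far less than the pattern itself.

\subsection{Background}

Porat and Porat~\cite{PP} showed that exact matching in a stream needs only $O(\log m)$ words, and Breslauer and Galil~\cite{BG} achieved this with constant time per symbol. These algorithms pass candidate positions along a chain of pattern prefixes of doubling length and test them with fingerprints.

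Jalsenius, Porat and Sach~\cite{JPS} extended the approach to parameterized matching, using $O(|\Sigma|\log m)$ words, and proved a lower bound of $\Omega(|\Sigma|)$ bits. Their upper bound has three substantial components. The first is a structure lemma, by which the candidates waiting at one prefix form an arithmetic progression apart from $O(|\Sigma|)$ exceptions. The second is a mechanism, with its own buffer, queues and schedule, for correcting $O(|\Sigma|)$ entries of each fingerprint. The third is a compressed and deamortised version of the Knuth--Morris--Pratt algorithm for prefixes with a small period. We know of no later simplification or improvement, and recent work~\cite{SY} still quotes this bound. Our proof removes the first two components and replaces the third by a running maximum and a sliding fingerprint.

\subsection{Problem definition and related work}

Strings are indexed from $0$, and $S[a\dd b)$ consists of positions $a,\dots,b-1$ of $S$. Two strings of equal length \emph{p-match} if an injective renaming of symbols maps one to the other. This is an equivalence relation, and it passes to aligned substrings. The pattern $P$ has length $m$ and the text $T$ has length $n$, where $2\leq m\leq n$. \emph{Time $e$} is the moment at which $T[e-1]$ has just arrived. At each time $e\geq m$ we must report whether $P$ p-matches $T[e-m\dd e)$. As in~\cite{JPS}, we work on a RAM with $\Theta(\log n)$-bit words. The pattern is preprocessed before the stream starts, and everything retained from the preprocessing counts towards the space.

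The \emph{predecessor string} $\pred(S)$, due to Baker~\cite{Baker}, has at position $j$ the distance back to the previous occurrence of $S[j]$ in $S$, or $0$ if there is none. For example, $\pred(\texttt{abaacb})=\texttt{002104}$. It determines, and is determined by, the pairs of positions holding equal symbols. Hence two strings p-match exactly when their predecessor strings are equal. An integer $d$ with $1\leq d\leq|S|$ is a \emph{p-period} of $S$ if $S[0\dd|S|-d)$ p-matches $S[d\dd|S|)$.

Offline parameterized matching is solved in near linear time in~\cite{AFM}. Algorithms with small working space and read-only access to the inputs are given in~\cite{IHYS,SY}, and analogues of the Fine--Wilf periodicity lemma are studied in~\cite{IHYS,HNI}. We need no periodicity lemma here.

Several of our ideas come from earlier work. From~\cite{JPS} we keep the overall plan: find the first prefix with a large p-period, extend its sparse matches with a delay, and check the end of the pattern separately. The behaviour of predecessor strings under a p-period, equation~\eqref{eq:period} below, also underlies their deterministic algorithm. Golan, Kopelowitz and Porat~\cite{GKP} cut a pattern with $k$ wildcards into $O(k+\log m)$ intervals, obtaining $O(k+\log m)$ time per symbol and $O(k\log m)$ words. We treat first occurrences of symbols much as they treat wildcards. Organising prefixes by their periods goes back to Galil and Seiferas~\cite{GS} and was adapted to p-periods in~\cite{IHYS}. Counting equally spaced occurrences, and hiding a delay behind a separate test of the pattern's tail, are familiar devices in streaming; see for example~\cite{CFPSS,GaS}. What we add is the choice of prefixes in Lemma~\ref{lem:chain} and the treatment of small p-periods in Section~\ref{sec:small}.

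\subsection{Our new results}

We prove the following. Since $|\Sigma|+\log m=O(|\Sigma|\log m)$, it contains the main theorem of~\cite{JPS}.

\begin{theorem}\label{thm:main}
Let the pattern and the text be over $\Sigma=\{0,\dots,|\Sigma|-1\}$, and let $c$ be any constant. Streaming parameterized matching can be solved by a randomised algorithm in $O(1)$ worst-case time per symbol and $O(|\Sigma|+\log m)$ words of space. With probability at least $1-1/n^c$, all of its answers on a text of length $n$ are correct.
\end{theorem}

\subsection{Fingerprints}\label{sec:fp}

We use the fingerprints of Karp and Rabin~\cite{KR} in their polynomial form. We may take $c$ to be a positive integer. Fix a prime $q$ with $2n^{c+3}<q\leq 4n^{c+3}$ and draw $r$ uniformly from $\{1,\dots,q-1\}$. For a string $X$ over $\{0,\dots,n-1\}$ let
\[
\phi(X)=\sum_{j}X[j]\,r^j \bmod q .
\]
All fingerprint arithmetic is modulo $q$ and takes constant time per operation. Two different strings of the same length at most $m$ \emph{collide}, that is, have equal fingerprints, with probability at most $m/(q-1)$, because $r$ must be a root of a nonzero polynomial of degree less than $m$. We describe all algorithms as if there were no collisions, and account for them in Section~\ref{sec:analysis}.

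\section{Overview, key properties and notation}

Write $t=\pred(T)$, $p=\pred(P)$ and $\Phi_e=\phi(t[0\dd e))$. A table of the latest occurrence of each symbol lets us compute $t[e-1]$, $r^e$ and $\Phi_e$ at time $e$ in constant time and $O(|\Sigma|)$ words. We take these values as given from now on.

Let $P_\ell=P[0\dd\ell)$, let $\rho_\ell$ be its smallest p-period, and let
\[
E_\ell=\{e\geq\ell : T[e-\ell\dd e)\text{ p-matches }P_\ell\}
\]
be the set of times at which a match of $P_\ell$ ends. Our task is to recognise $E_m$.

Passing to a substring erases the predecessors that point outside it. To express this, let $\cut{x}{j}$ be $x$ if $x\leq j$ and $0$ otherwise. Then
\begin{equation}\label{eq:cut}
\pred(S[s\dd e))[j]=\cut{\pred(S)[s+j]}{j}\qquad(0\leq j<e-s).
\end{equation}
This has two immediate consequences. First, for $s\geq0$,
\begin{equation}\label{eq:match}
s+\ell\in E_\ell\iff \cut{t[s+j]}{j}=p[j]\ \text{ for all } 0\leq j<\ell .
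\end{equation}
As $p[j]\leq j$, \emph{the condition at a position with $p[j]\neq0$ is simply $t[s+j]=p[j]$}. So we are doing exact matching except at the zeros of $p$, of which there are at most $|\Sigma|$. Second, $d$ is a p-period of $S$ if and only if
\begin{equation}\label{eq:period}
\pred(S)[j]=\cut{\pred(S)[j+d]}{j}\ \text{ for all } 0\leq j<|S|-d .
\end{equation}

\subsection{The structure of parameterized matches}

\begin{lemma}\label{lem:gap}
We have $\rho_1\leq\dots\leq\rho_m$, and distinct elements of $E_\ell$ are at least $\rho_\ell$ apart.
\end{lemma}

\begin{proof}
A p-period of $P_{\ell+1}$ is either $\ell+1$ or a p-period of $P_\ell$, which gives the first claim. Let $e,e+d\in E_\ell$ with $d>0$. If $d\geq\ell$ then $d\geq\rho_\ell$. Otherwise the overlap of the two matches p-matches both $P[d\dd\ell)$ and $P[0\dd\ell-d)$, so $d$ is a p-period of $P_\ell$.
\end{proof}

We will compute $E_b$ from $E_a$ for two kinds of pairs of lengths $a<b$, which we call \emph{steps} and write $a\to b$.
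\begin{itemize}
\item An \emph{extension step} has $b-a\leq4\rho_a$ and no zero in $p[a\dd b-1)$. The last entry $p[b-1]$ may be zero.
\item A \emph{repetition step} has $b=a+kd$ for an integer $k$ and a p-period $d$ of $P_b$, such that $d\leq a$, $d<2\rho_a$, and there is no zero in $p[a-d\dd a)$.
\end{itemize}
An extension step is so short that only a constant number of matches can be crossing it at once. A repetition step may be long, but by the next lemma it can be crossed by counting. The lemma after it says that few steps are needed. Both are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:repeat}
For a repetition step $a\to b$ with $b=a+kd$, we have $e\in E_b$ if and only if $e,e-d,\dots,e-kd$ all belong to $E_a$.
\end{lemma}

\begin{lemma}\label{lem:chain}
For any $1\leq\ell_0\leq\ell_1\leq m$ there is a chain $\ell_0\to\dots\to\ell_1$ of $O(|\Sigma|+\log m)$ steps.
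\end{lemma}

\subsection{Deamortisation}

Let $K=|\Sigma|+\lceil\log_2 m\rceil$, and divide the times $1,2,\dots$ into \emph{blocks} of $K$ consecutive times. Once $\rho_a>K$, each block contains at most one element of $E_a$. We can then run the whole chain just once per block, in $O(K)$ time, and spread this work over the following block. It remains to make up for the resulting delay, and to reach a prefix with $\rho_a>K$ in the first place. The next two lemmas, proved in Section~\ref{sec:small}, do this.

\begin{lemma}[Tail test]\label{lem:tail}
Let $1\leq D\leq\ell\leq m$. With $O(D)$ words and $O(1)$ time per symbol, we can decide at each time $e\geq\ell$ whether $\pred(T[e-\ell\dd e))$ and $\pred(P_\ell)$ agree in their last $D$ entries.
\end{lemma}

\begin{lemma}\label{lem:head}
Let $2\leq\ell\leq m$. With $O(\rho_{\ell-1})$ words and $O(1)$ time per symbol, we can decide at each time $e$ whether $e\in E_\ell$.
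\end{lemma}

\section{The main algorithm}

If $m\leq3K$, the tail test with $D=\ell=m$ already proves Theorem~\ref{thm:main}, subject to the error analysis in Section~\ref{sec:analysis}. Otherwise put $\ell_1=m-2K$. Let $\ell_0$ be the least $\ell\leq\ell_1$ with $\rho_\ell>K$, or let $\ell_0=\ell_1$ if there is no such $\ell$. In both cases $\ell_0>K\geq2$ and $\rho_{\ell_0-1}\leq K$.

In preprocessing we fix a chain from $\ell_0$ to $\ell_1$ by Lemma~\ref{lem:chain}. If the chain is not empty then $\rho_{\ell_0}>K$, so each of its steps $a\to b$ has $\rho_a>K$. Three processes run side by side.

\subsection{Process A (finding matches with $P_{\ell_0}$)}

Process A recognises $E_{\ell_0}$ by Lemma~\ref{lem:head}, using $O(K)$ words, and lists its elements block by block. For each time $e$ it also saves the \emph{record} $(t[e-1],r^e,\Phi_{e-1},\Phi_e)$.

\subsection{Process B (finding matches with $P_{\ell_1}$)}

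Each step of the chain is implemented by a \emph{filter}, as follows.

\begin{lemma}\label{lem:filter}
Let $a\to b$ be a step with $\rho_a>K$. There is a procedure using $O(1)$ words which, when called on the blocks $I$ in order and given $E_a\cap I$ and the records of $I$, returns $E_b\cap I$ in $O(1)$ time per call.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap}, each call receives at most one element.

For a repetition step, store $d$, $k$, the previous element received and a counter. On receiving $e$, increment the counter if the previous element was $e-d$, and otherwise set it to $1$. Return $e$ if the counter exceeds $k$. Since $d<2\rho_a$, two elements of $E_a$ at distance $d$ have no element of $E_a$ between them. The counter is therefore the length of the longest run $e,e-d,e-2d,\dots$ in $E_a$, and the output is correct by Lemma~\ref{lem:repeat}.

For an extension step, let $L=b-a$. By~\eqref{eq:match}, $e+L\in E_b$ if and only if
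\[
e\in E_a,\qquad t[e\dd e+L-1)=p[a\dd b-1),\qquad \cut{t[e+L-1]}{b-1}=p[b-1].
\]
Store $a$, $b$, $p[b-1]$ and $\psi=\phi(p[a\dd b-1))$. On receiving $e$, append the pair $(e+L,\ \Phi_e+r^e\psi)$ to a queue. Then, whether or not anything was received, look at the front pair $(e',y)$, if there is one. If $e'\in I$, remove the pair, and return $e'$ provided that $\Phi_{e'-1}=y$ and $\cut{t[e'-1]}{b-1}=p[b-1]$. These two tests check the second and third conditions above.

The times $e'$ in the queue are at least $\rho_a>K$ apart, so at most one lies in $I$. They all lie in $I$ or among the $L$ times after it, an interval of $K+L<5\rho_a$ times. Hence the queue never holds more than five pairs.
\end{proof}

When a block $I$ is complete, Process B passes $E_{\ell_0}\cap I$ through the filters in the order of the chain. It writes the result, $E_{\ell_1}\cap I$, into a table of $K$ bits. (If the chain is empty, it just copies its input.) This takes $O(K)$ operations, which are performed during the next block at a constant number per symbol.

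\subsection{Process C (finding matches with $P$)}

By~\eqref{eq:match}, a time $e\geq m$ belongs to $E_m$ if and only if $e-2K\in E_{\ell_1}$ and the last $2K$ entries of $\pred(T[e-m\dd e))$ and $p$ agree. The time $e-2K$ lies two blocks before $e$, so Process B has finished the table for its block. Process C reads the first condition from that table, checks the second by the tail test with $\ell=m$ and $D=2K$, and reports the answer at time $e$.

\subsection{Correctness, time and space analysis}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that no collision occurs. We have seen that every answer is then correct and that each process takes $O(1)$ time per symbol. Records, lists and tables are needed only for the three latest blocks, and we reuse their memory cyclically. Together with the $O(K)$ filters, Lemmas~\ref{lem:tail} and~\ref{lem:head}, and the table of latest occurrences, this makes $O(K)=O(|\Sigma|+\log m)$ words.

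Fingerprints are compared only in the at most two tail tests (one of them inside Lemma~\ref{lem:head}) and in the fewer than $m$ extension filters. Each comparison tests whether two strings of equal length at most $m$ have the same fingerprint, up to a common factor that is a nonzero power of $r$. The two strings are determined by $P$, $T$, the test or filter in question, and a time $e$. They do not depend on $r$. Thus at most $(m+2)n\leq2n^2$ fixed pairs of strings can ever be compared. The probability that any of them collides is at most $2n^2m/(q-1)\leq1/n^c$.

Finally, we make the time and space bounds hold on every run. If a filter receives two elements in one block, finds two pairs due in one block, or needs a sixth place in its queue, the algorithm gives up and answers ``no'' from then on. This cannot happen without a collision.
\end{proof}

\section{Matching with a small p-period}\label{sec:small}

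\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Consider the window $T[e-\ell\dd e)$. Text position $i$ is among its last $D$ positions when $i<e\leq i+D$. By~\eqref{eq:cut}, the entry of the window's predecessor string at that position is $t[i]$ if $e\leq i+\ell-t[i]$, and $0$ otherwise. So put $h_i=\min(D,\ell-t[i])$ and
\[
H_e=\sum_{i\,:\;i<e\leq i+h_i}t[i]\,r^i .
\]
For $e\geq\ell$, the sum $H_e$ is $r^{e-D}$ times the fingerprint of the last $D$ entries. We therefore test whether $r^DH_e=r^e\phi(p[\ell-D\dd\ell))$, having precomputed $r^D$ and the fingerprint on the right.

A term with $h_i\geq1$ enters the sum at time $i+1$ and leaves it $h_i\leq D$ time units later. Other terms never enter. Keep a circular array of $D+1$ cells, indexed by time. When a term enters, add it to the sum and also to the cell for the time at which it will leave. At each time, subtract the current cell from the sum and reset that cell to zero. This maintains $H_e$ in constant time per symbol.
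\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:head}]
Let $d=\rho_{\ell-1}$ and $s=e-\ell\geq0$. We claim that $e\in E_\ell$ if and only if
\begin{enumerate}
\item[(i)] $d$ is a p-period of $T[s\dd e-1)$, and
\item[(ii)] $\pred(T[s\dd e))$ and $\pred(P_\ell)$ agree in their last $d+1$ entries.
\end{enumerate}
Both conditions are necessary. Conversely, given (i), equation~\eqref{eq:period} shows that in both predecessor strings each entry $j<\ell-1-d$ is obtained from entry $j+d$ by the same rule. The agreement in (ii) thus propagates leftwards to all entries.

Condition (ii) is a tail test with $D=d+1$. By~\eqref{eq:cut}, condition (i) says that
\[
\cut{t[i]}{i-s}=\cut{t[i+d]}{i-s}\qquad\text{for all } s\leq i<e-1-d .
\]
This equation can fail only if $t[i]\neq t[i+d]$. In that case let $x_i$ be the smallest nonzero value among these two. The equation then fails exactly when $x_i\leq i-s$, that is, when $s\leq i-x_i$, and this inequality itself implies $s\leq i$. Hence (i) is equivalent to
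\[
s>\max\{\,i-x_i \;:\; 0\leq i<e-1-d,\ t[i]\neq t[i+d]\,\},
\]
where the maximum of the empty set is $-1$. The right-hand side is a running maximum with at most one new term per symbol. We maintain it in constant time from the latest $d+2$ values of $t$.
\end{proof}

\section{The proofs of Lemmas~\ref{lem:repeat} and~\ref{lem:chain}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:repeat}]
As $d$ is a p-period of $P_b$, each of the strings $P[hd\dd hd+a)$, for $h=0,\dots,k$, p-matches the next. So they all p-match $P_a$, and $e\in E_b$ implies $e,e-d,\dots,e-kd\in E_a$.

For the converse, let $W=p[a-d\dd a)$, which contains no zero. By~\eqref{eq:period}, if $p[j]\neq0$ and $j+d<b$ then $p[j+d]=p[j]$. Hence $p[a\dd b)=W^k$. By~\eqref{eq:match}, every $e'\in E_a$ satisfies $t[e'-d\dd e')=W$. Taking $e'=e,e-d,\dots,e-(k-1)d$ gives $t[e-kd\dd e)=W^k=p[a\dd b)$. Since also $e-kd\in E_a$, equation~\eqref{eq:match} yields $e\in E_b$.
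\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Mark $\ell_0$, $\ell_1$, and every length $\ell$ between them for which
\[
p[\ell-1]=0\qquad\text{or}\qquad\lfloor\log_2\rho_\ell\rfloor>\lfloor\log_2\rho_{\ell-1}\rfloor .
\]
The string $p$ has at most $|\Sigma|$ zeros, and $\rho_\ell$ is nondecreasing and at most $m$. So there are at most $|\Sigma|+\log_2m+2$ marks. It suffices to join consecutive marks $u<v$ by at most three steps.

Let $d=\rho_{v-1}$. None of $u+1,\dots,v-1$ is marked, so $p[u\dd v-1)$ contains no zero and $d<2\rho_u$. If $v-u\leq2d$, then $u\to v$ is an extension step. Otherwise choose $w\equiv v-1\pmod d$ with $u+d\leq w<u+2d$. Then $w<v-1$, and we use
\[
u\to w\to v-1\to v .
\]
The first and last of these are extension steps, since $w-u<2d<4\rho_u$ and the last has length one. The middle one is a repetition step: $d$ is a p-period of $P_{v-1}$ that divides $v-1-w$, we have $d\leq w$ and $d<2\rho_u\leq2\rho_w$, and $p[w-d\dd w)$ lies inside $p[u\dd v-1)$.
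\end{proof}

\end{document}
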